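\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tb}{\mathring{\tau}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\fres}{f_{\mathrm{res}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Exact thermodynamic Casimir forces between curved free surfaces: analytic solution of the three-dimensional $O(n)$ model for $n\to\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $O(n)$ $\phi^4$ model on a 3d film with free surfaces, whose cross section is a sphere or a torus, is solved analytically for $n\to\infty$. The selfconsistent Schr\"odinger equation is eliminated. For any temperature, coupling, thickness and lateral size, the residual free energy is shown to be the minimum of an explicit elementary functional and to have a continuum limit. At the critical point this determines the Casimir interaction of two spheres, or of a sphere and a plate, at all distances. The first three orders of its large-distance expansion are given in closed form.
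\end{abstract}

Bodies that confine a fluctuating field exert forces on each other. The effect was predicted by Casimir for the electromagnetic vacuum \cite{Cas48}, and by Fisher and de Gennes for media near a critical point \cite{FdG78}.\footnote{Exact results on the thermodynamic Casimir effect are reviewed in \cite{DD23}.} Two geometries have been central to its observation in critical media: the planar film, realized by wetting layers of $^4$He \cite{GC99}, and the sphere facing a wall, in which the force was measured directly \cite{HHGDB08}. In three dimensions both call for an \emph{interacting} field theory without translation invariance, and exact results are scarce.

For the planar film a benchmark was set by Diehl, Gr\"uneberg, Hasenbusch, Hucht, Rutkevich and Schmidt \cite{DGHHRS12}. They expressed the Casimir force of the $O(n)$ model at $n=\infty$ through a selfconsistent 1d Schr\"odinger equation and solved this numerically to very high precision; see also \cite{long}. Analytic results are available for the semi-infinite system and for limiting regimes of the planar scaling function \cite{BM77,DR14,RD15}.

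These studies are restricted to (i) flat surfaces of (ii) infinite extent, and (iii) at general temperature and thickness they require the potential and its eigensystem to be computed selfconsistently. For two spheres less is known. At criticality, conformal invariance reduces their interaction to a function of one variable, whose limiting forms are understood \cite{BE95,DKPW24}. In three dimensions, to our knowledge, the full function has been found analytically only for free fields and in the Gaussian and mean-field approximations \cite{DD23,BE95,DKPW24}. Beyond these one relies on simulations \cite{Has13}.

In this Letter, we remove the restrictions (i)--(iii). We consider the model of Ref.~\cite{DGHHRS12}, with coupling $g\equiv12/\kappa$ and Dirichlet surfaces, on $\Sigma\times[0,L]$. Here $\Sigma$ is a sphere of radius $R$ or a square torus, with scalar curvature $\mathcal R$. Let $\lambda_1<\lambda_2<\dots$ be the distinct eigenvalues of $-\nabla_\Sigma^2+\mathcal R/8$, and $w_j$ their multiplicities per area. For the sphere, $\lambda_j=(j-\frac12)^2/R^2$ and $w_j=(2j-1)/4\pi R^2$. As a cutoff we keep $N$ levels and put $\lambda_{N+1}=\infty$. The intervals $W_j=(\lambda_j,\lambda_{j+1})$ will be called wells.

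The temperature enters through $r_0>-\lambda_1$, the constant selfconsistent potential of the infinitely thick system. For the sphere it is related to the temperature variable $t=24\pi(\tb-\tb_{\mathrm c})/g$ of Ref.~\cite{DGHHRS12} by
\[
t=2\pi\kappa r_0+\frac1R\sum_j\Big[1-\sqrt{\lambda_j/(\lambda_j+r_0)}\Big],
\]
which takes every real value once.

Let $\sigma\ge0$ be any finite measure on $[\lambda_1,\infty)$ with $\int\!\sqrt s\,\rmd\sigma(s)<\infty$. For $0\le\theta\le1$ put $q_\theta(s)=\sqrt{s+r_\theta}$, where $r_\theta\ge r_0$ is the unique root of
\begin{equation}\label{eq:rtheta}
\kappa(r_\theta-r_0)+\sum_jw_j\Big[\frac1{q_0(\lambda_j)}-\frac1{q_\theta(\lambda_j)}\Big]=2\theta\int\frac{\rmd\sigma}{q_\theta}.
\end{equation}
With the notation $\langle h\rangle=\int_0^1\rmd\theta\int h_\theta(s')\,\rmd\sigma(s')$, define
\begin{gather}
E=\langle q\rangle,\qquad \Psi(s)=\langle k(s,\cdot)\rangle,\qquad
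k_\theta(s,s')=\ln\left|\frac{q_\theta(s)-q_\theta(s')}{q_\theta(s)+q_\theta(s')}\right|,\label{eq:EPsi}\\
\Phi_0'(s)=q_0(s)\Big[-\kappa+\sum_j\frac{w_j}{2q_0(\lambda_j)(s-\lambda_j)}\Big].\label{eq:Phi0}
\end{gather}
Our main result is that the residual free energy per area and component, in units of $k_{\mathrm B}T=1/\beta$, is
\begin{equation}\label{eq:main}
\fres=\min_\sigma\mathcal G[\sigma],\qquad
\mathcal G[\sigma]=LE+\sum_j\Big\{\max_{W_j}(\Phi_0+\Psi)-\max_{W_j}\Phi_0-\Psi(\lambda_j)\Big\}.
\end{equation}
This holds for all $t$, $L$, $\kappa>0$ and $N$. Moreover, $\fres$ converges when $N\to\infty$ and when subsequently $g\to\infty$, and the limits are given by Eq.~\eqref{eq:main} with $N=\infty$ and $\kappa\ge0$. At $\kappa=0$ one obtains a scaling function $L^2\fres=\Theta(tL,L/R)$, whose planar case $L/R=0$ is the subject of Ref.~\cite{DGHHRS12}. The Casimir force is $\beta\mathcal F_{\mathrm C}=-E$, taken at the minimum. Any trial measure gives an upper bound on $\fres$.

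At $t=0$ and $g=\infty$, the film with $L/R=\ell$ is conformally equivalent to the exterior of two spheres with radii $R_1,R_2$ and center distance $R_{12}$, where \cite{BE95}
\[
\cosh\ell=\frac{R_{12}^2-R_1^2-R_2^2}{2R_1R_2}.
\]
For a sphere whose center is at height $z$ above a plate, $\cosh\ell=z/R_1$. The interaction per component is therefore $F(\ell)=4\pi R^2\fres$ at \emph{every} distance. For large $\ell$ we find
\begin{equation}\label{eq:series}
\begin{split}
-F(\ell)={}&\frac{\pi^2}{16}\,\rme^{-2\ell}+\Big(\frac{\pi^2}{16}+\frac{\pi^4}{512}\Big)\rme^{-4\ell}\\
&+\frac{\pi^2}{512}\Big[\frac{509}3+\frac{35}2\zeta(3)-\pi^2\Big(\frac{5\ell}4+5\ln2+\frac{125}{48}\Big)+\frac{\pi^4}{18}\Big]\rme^{-6\ell}
+O(\ell\,\rme^{-8\ell}).
\end{split}
\end{equation}

Two standard inputs are taken over: the large-$n$ saddle-point functional \cite{DGHHRS12} and, for the mapping to two spheres only, conformal invariance at the fixed point. We also use a known idea. Saddle-point equations of this kind form an integrable system of Garnier--Neumann type \cite{Garnier}, as was exploited recently for the real-time dynamics of the large-$n$ model \cite{GD25}. What is added here is the solution of the boundary-value problem posed by the two surfaces, and the evaluation of its free energy. The energy-minus-entropy form of Eq.~\eqref{eq:main} is reminiscent of the quench action of integrable chains \cite{CE13}.

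We now give the derivation, starting from the Hamiltonian
\begin{equation}
\mathcal H=\int_\Sigma\int_0^L\rmd z\,\Big[\frac12(\nabla\bm\phi)^2+\frac12\Big(\tb+\frac{\mathcal R}8\Big)\phi^2+\frac g{4!\,n}\phi^4\Big],
\qquad\bm\phi|_{z=0,L}=\bm 0.
\end{equation}
Let $D(s)$ be the value at $z=L$ of the solution of
\begin{equation}\label{eq:S}
\varphi''=[V(z)+s]\,\varphi
\end{equation}
with $\varphi(0)=0$ and $\varphi'(0)=1$. This is the Dirichlet determinant of $-\partial_z^2+V+s$ \cite{GY60}. Up to a background linear in $L$, the free energy at $n=\infty$ is
\begin{equation}\label{eq:f}
f_L=\max_V\Big\{\frac12\sum_jw_j\ln D(\lambda_j)-\frac\kappa8\int_0^Lv^2\,\rmd z\Big\},\qquad v=V-\tb,
\end{equation}
where the lowest eigenvalue $\epsilon_1$ of $-\partial_z^2+V$ must exceed $-\lambda_1$. The functional is strictly concave, and tends to $-\infty$ as $\epsilon_1\to-\lambda_1$ or $\int v^2\to\infty$. Its maximizer is thus unique, and hence symmetric about $L/2$. It is smooth and satisfies
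\begin{equation}\label{eq:sc}
\sum_jw_jG_j(z)=\kappa v(z)/2,
\end{equation}
where $G_j$ is the diagonal of the Green function at $s=\lambda_j$. For now, $N<\infty$ and $\kappa>0$.

\medskip
{\it Spectral curve ---}
Products of two solutions of Eq.~\eqref{eq:S} span the kernel of $\mathcal D_s=\partial_z^3-4(V+s)\partial_z-2V'$. In particular, $\mathcal D_sG_j=4(\lambda_j-s)G_j'$. The function
\begin{equation}
U(z,s)=\kappa-\sum_j\frac{w_jG_j(z)}{s-\lambda_j}
\end{equation}
therefore obeys $\mathcal D_sU=-2\kappa V'+4\sum_jw_jG_j'=0$, by Eq.~\eqref{eq:sc}. Consequently,
\begin{equation}\label{eq:P}
P(s)=\tfrac14U'^2-\tfrac12UU''+(V+s)U^2=\kappa^2(s+\tb)+O(1/s)
\end{equation}
does not depend on $z$. It is rational in $s$, with poles only at the $\lambda_j$.

Let $\varphi_\pm$ be the solutions of Eq.~\eqref{eq:S} that are even and odd about $L/2$, with $\varphi_\pm(0)=1$. Put $m_\pm=\varphi_\pm'(0)$ and
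\begin{equation}
Y_\pm(s)=\kappa m_\pm(s)+\frac12\sum_j\frac{w_j}{s-\lambda_j}.
\end{equation}
Since $U$ is even, it is a combination of $\varphi_+^2$ and $\varphi_-^2$. The surface values $G_j(0)=0$ and $G_j'(0)=1$ fix it to be $U=(Y_+\varphi_-^2-Y_-\varphi_+^2)/(m_+-m_-)$. We insert this in Eq.~\eqref{eq:P}, and note that the solution defining $D$ is $(\varphi_+-\varphi_-)/(m_+-m_-)$. This gives
\begin{equation}\label{eq:fact}
Y_+Y_-=P,\qquad Y_+-Y_-=2\kappa/D.
\end{equation}

Because $\im m_\pm=-\im s\int_0^{L/2}|\varphi_\pm|^2\rmd z$, both $Y_\pm$ map the upper half-plane into the lower one, and they decrease between their real poles. The poles of $m_\pm$ lie at $s\le-\epsilon_1<\lambda_1$, the rightmost belonging to $m_+$. So each well contains one zero $a_j$ of $Y_-$ and one zero $b_j$ of $Y_+$, with $a_j<b_j$ since $D>0$ there. A further zero $-r$ of $Y_+$ lies in $(-\epsilon_1,\lambda_1)$. As $P$ has $N$ double poles and grows linearly, these are all of its $2N+1$ zeros. We call the intervals $[a_j,b_j]$ bands.

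Let $y=\sqrt P$, with $\im y<0$ for $\im s>0$, and $q(s)=\sqrt{s+r}$. The function $y$ has residues $w_j/2$, and $y/q$ is analytic except at the $\lambda_j$ and on the bands. Cauchy's formula gives
\begin{equation}\label{eq:y}
y(s)=q(s)\Big[-\kappa+\int\frac{\rmd M(s')}{q(s')(s-s')}\Big],\qquad M=\sigma+\frac12\sum_jw_j\delta_{\lambda_j},
\end{equation}
where $\sigma=\sigma_*$ has the density $|y|/\pi$ on the bands. Comparison with Eq.~\eqref{eq:P} at large $s$ shows that
\begin{equation}\label{eq:gap}
\kappa(r-\tb)=2\int\rmd M/q.
\end{equation}

\medskip
{\it Minimum principle ---}
For an arbitrary $\sigma$, use Eqs.~\eqref{eq:gap} and \eqref{eq:y} to \emph{define} $r$ and a function $y_\sigma$. With $S=s+\tb$, one has $y_\sigma=-\kappa S^{1/2}+A_\sigma S^{-3/2}+\dots$ at infinity, and $\re y_\sigma=\Phi_\sigma'$ in the wells, where
\begin{equation}
A_\sigma=\int q\,\rmd M-\frac\kappa8(r-\tb)^2,\qquad
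\Phi_\sigma=-\frac{2\kappa}3q^3+\kappa(r-\tb)q+\int k(s,s')\,\rmd M(s').
\end{equation}
Both expressions are stationary in $r$, owing to Eq.~\eqref{eq:gap} and $\partial_rk=-1/[q(s)q(s')]$. For the measure $\theta\sigma$, Eq.~\eqref{eq:gap} is equivalent to Eq.~\eqref{eq:rtheta}. Differentiating with respect to $\theta$ and integrating back, we obtain
\begin{equation}\label{eq:diff}
A_\sigma-A_0=E,\qquad\Phi_\sigma-\Phi_0=\Psi.
\end{equation}

We compare $y_\sigma$ with a second function built from the \emph{true} solution. Define $\chi=\eta+\rmi\alpha$ in the upper half-plane by
\begin{equation}\label{eq:chi}
\cosh\chi=-\frac{Y_++Y_-}{Y_+-Y_-},\qquad\sinh\chi=-\frac{Dy}\kappa,
\end{equation}
with $\chi>0$ for large positive $s$. One has $\eta=0$ precisely where $Y_+/Y_-$ is negative, zero or infinite. This cannot happen for $\im s>0$, so $\eta>0$ there. On the real axis, $\eta$ vanishes on the bands and for $s<-r$. On these sets $\alpha$ is nonincreasing, by the Cauchy--Riemann equations. Near a level, $\rme^\chi\simeq-w_jD(\lambda_j)/[\kappa(s-\lambda_j)]$.

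Following the signs of $Y_\pm$ along the axis, we find $\alpha=\pi$ on $(\lambda_j,a_j)$ and $\alpha=0$ on $(b_j,\lambda_{j+1})$ and $(-r,\lambda_1)$, while $\alpha\ge0$ for $s<-r$. Hence $\rmd\nu_j=-\rmd\alpha/\pi$ is a probability measure on the $j$th band.

By Eq.~\eqref{eq:P}, the functions $\sqrt U\exp(\pm y\int\rmd z/U)$ solve Eq.~\eqref{eq:S}. Constructing $D$ from them shows that $\chi=-y\int_0^L\rmd z/U$ for large $|s|$. It also shows that $-y/U$ has the usual WKB expansion $S^{1/2}+\frac12vS^{-1/2}+\frac18(v''-v^2)S^{-3/2}+\dots$. Equation~\eqref{eq:sc} gives $v'(0)=-v'(L)=2\sum_jw_j/\kappa$. Thus $y_\sigma\chi$ has a real Laurent series at infinity, in which the coefficient of $1/S$ is
\begin{equation}
c_\infty=LA_\sigma+\frac\kappa8\int_0^Lv^2\,\rmd z+\frac12\sum_jw_j.
\end{equation}

Let $\sigma$ first have a smooth density of compact support inside the wells. Integrate $y_\sigma\chi$ around the upper half-plane, avoiding the $\lambda_j$ on semicircles of radius $\varepsilon\to0$. The integral vanishes. Its imaginary part, divided by $\pi$, has four contributions. The large arc gives $c_\infty$. The $j$th small arc gives $-\frac12w_j\ln[w_jD(\lambda_j)/\kappa\varepsilon]$. The term $\alpha\re y_\sigma$ in $W_j$ gives $\int\Phi_\sigma\rmd\nu_j-\Phi_\sigma(\lambda_j+\varepsilon)$ after an integration by parts.

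The fourth contribution consists of $\eta\im y_\sigma$ on the whole axis and $\alpha\re y_\sigma$ for $s<\lambda_1$. Both terms are nonpositive by Eq.~\eqref{eq:y}, and both vanish if $\sigma=\sigma_*$. Collecting terms and using Eq.~\eqref{eq:f}, we arrive at
\begin{equation}\label{eq:ineq}
f_L\le LA_\sigma+\sum_j\Big\{\int\Phi_\sigma\,\rmd\nu_j-\lim_{\varepsilon\to0}\Big[\Phi_\sigma(\lambda_j+\varepsilon)-\frac{w_j}2\ln\frac{\rme\kappa\varepsilon}{w_j}\Big]\Big\},
\end{equation}
with equality for $\sigma_*$. By Eq.~\eqref{eq:diff}, the right-hand side is a constant plus $\langle h\rangle$. Here $h=O(q)$ at infinity, and $h$ is continuous apart from positive logarithmic singularities at the $\lambda_j$. The inequality therefore extends to all $\sigma$ by truncation and smoothing.

The only trace of the unknown solution in Eq.~\eqref{eq:ineq} is $\nu_j$, and we remove it with the bound $\int\Phi_\sigma\rmd\nu_j\le\max_{W_j}\Phi_\sigma$. For $\sigma_*$ this is again an equality, because $\re y$ is positive on $(\lambda_j,a_j)$, zero on the band and negative on $(b_j,\lambda_{j+1})$. With Eq.~\eqref{eq:diff} we conclude that
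\[
f_L=LA_0+\mathrm{const}+\min_\sigma\mathcal G,
\]
where the constant is independent of $L$. We show below that the minimum vanishes as $L\to\infty$, which completes the proof of Eq.~\eqref{eq:main} at finite cutoff.

\medskip
{\it Continuum limit ---}
The following estimates are uniform in $N$ at fixed $\kappa>0$, and uniform in bounded $\kappa\ge0$ at $N=\infty$. They use that the $w_j$ and the level spacings are bounded below, and that $\lambda_{j+1}$ and $\sum_{i\le j}w_i$ are $O(\lambda_j)$ in the full spectrum. This is true for both cross sections.

As a function of $s$, the kernel $k(s,s')\le0$ decreases for $s<s'$ and increases to zero for $s>s'$. Let $\bar k_j(s')$ be its supremum over $W_j$. Then
\begin{equation}\label{eq:split}
\mathcal G=\langle Lq+K\rangle-\sum_jQ_j,\qquad Q_j=\max_{W_j}\Phi_0+\langle\bar k_j\rangle-\max_{W_j}(\Phi_0+\Psi).
\end{equation}
The sum $K=\sum_j[\bar k_j-k(\lambda_j,\cdot)]$ telescopes to the larger of the two values of $|k|$ at the ends of the well containing $s'$. For any probability measure $\omega_j$ on $W_j$,
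\begin{equation}\label{eq:Q}
0\le Q_j\le\Big[\max_{W_j}\Phi_0-\int\Phi_0\,\rmd\omega_j\Big]+\Big\langle\bar k_j-\int k(s,\cdot)\,\rmd\omega_j(s)\Big\rangle.
\end{equation}

On $W_j$, $\Phi_0'$ differs from its two adjacent pole terms by at most a power of $\lambda_j$.\footnote{In the unbounded well $W_N$, the term $-\kappa q_0$ confines the maximum of $\Phi_0$ to values of $s$ below a power of $\lambda_N$. Only this range matters.} The distance of the maximum of $\Phi_0$ from the ends is thus at least an inverse power of $\lambda_j$. For $j\ge J$, choose $\omega_j$ uniform on an interval of length $\lambda_j^{-a}$ around this maximum. If the fixed exponent $a$ is large enough, the first bracket in Eq.~\eqref{eq:Q} is $O(\lambda_j^{-2})$, which is summable.

The integrand of the second bracket, summed over $j\ge J$, is $O(\ln(2+q))$. Indeed, the well containing $s'$ and its two neighbors each contribute at most $-\int k\,\rmd\omega_j$, and the other wells at most the total variation of $k$ over them. For bounded $q$, the same sum tends to zero as $J\to\infty$. Therefore
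\begin{equation}\label{eq:tail}
\sum_{j\ge J}Q_j\le\varepsilon_J(1+E),\qquad\varepsilon_J\to0.
\end{equation}

For $j<J$, choose $\omega_j$ such that $\ln(s-\lambda_j)$ is uniform on $[2\ln\delta,\ln\delta]$, with $\delta$ small. Write $k=\ln|s-s'|-2\ln[q(s)+q(s')]$. Since $\int_0^2\ln|1-u|\,\rmd u/u$ is finite, we get $\int k\,\rmd\omega_j-k(\lambda_j,s')\ge-O(1/|\ln\delta|)$ for all $s'$. Taking $J$ large and then $\delta$ small yields
\begin{equation}\label{eq:coer}
\mathcal G\ge LE/2-C(L).
\end{equation}

The minimizers thus have bounded $E$, so a subsequence converges weakly as $N\to\infty$ (or $\kappa\to0$). Along it, $r_\theta$ converges and $\langle Lq+K\rangle$ is lower semicontinuous. Each $Q_j$ is upper semicontinuous, because $\bar k_j$ is bounded and continuous, and $\max(\Phi_0+\Psi)$ is a supremum of averages over intervals. In view of Eq.~\eqref{eq:tail}, the limiting functional at the limiting measure is no larger than the lower limit of the minima.

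Conversely, for a fixed $\sigma$ each term of Eq.~\eqref{eq:split} converges, and Eq.~\eqref{eq:tail} controls the tail. So the upper limit of the minima is no larger than the limiting functional at any $\sigma$. Hence the minima converge to the minimum of the limiting functional, as claimed.

Equation~\eqref{eq:coer}, used at one fixed thickness, also implies that $E\to0$ at the minimum when $L\to\infty$. Semicontinuity and $\mathcal G[0]=0$ then give $\min\mathcal G\to0$. As a minimum of linear functions, $\fres$ is concave in $L$, with slope $E$ wherever it is differentiable. It is strictly negative, since a small mass $I$ spread over a width $\sqrt I$ at a maximum of $\Phi_0$ gives $\mathcal G=\frac12I\ln I+O(I)$. The force is therefore strictly attractive at all temperatures, and its magnitude does not increase with $L$, in accord with reflection positivity.

\medskip
{\it Two spheres ---}
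Set $\kappa=r_0=0$, $R=1$ and $N=\infty$, and absorb the area $4\pi$ in $w_j$ and $\sigma$. With $p=\sqrt s$, Eq.~\eqref{eq:Phi0} becomes
\[
\Phi_0'=-\frac\pi2\tan\pi p.
\]
The maxima of $\Phi_0$ lie at $s=j^2$, where $\Phi_0''=-\pi^2/4j$.

The band structure survives the continuum limit. The functions $y$ converge off the real axis and are locally $O(1/|\im s|)$, so their meromorphic squares converge across it. For large $\ell$, the bands are narrow and carry small masses $I_j$. We expand in these masses and then minimize over them.

Away from the bands and from $s=0$, Eq.~\eqref{eq:EPsi} gives
\[
\Psi=\sum_jI_j\Psi_j+I_1^2\Psi_{11}+I_1I_2\Psi_{12}+I_1^3\Psi_{111}+\dots,\qquad\Psi_j=\ln\Big|\frac{p-j}{p+j}\Big|.
\]
The higher coefficients are odd rational functions of $p$ that vanish at infinity and have poles only at integers. They are fixed uniquely, order by order, by the requirement that $P=(\Phi_0'+\Psi')^2$ have no poles at $s=0$ and $s=j^2$. With $x=s-1$, the result is
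\begin{align}
\pi^2\Psi_{11}&=-\frac p{x^2}+\frac{2p}x-\frac2p,\qquad
\pi^2\Psi_{12}=\frac{8p}{3x}-\frac{2p}{3(s-4)}-\frac2p,\nonumber\\
\pi^4\Psi_{111}&=-\frac{2p}{x^4}+\frac{11p}{3x^3}-\Big(\frac{43}{12}-\frac{\pi^2}3\Big)\frac p{x^2}+\Big(2-\frac{7\pi^2}6\Big)\frac px+\frac4{3p^3}-\Big(2+\frac{4\pi^2}3\Big)\frac1p.
\end{align}
From $\Psi\simeq-2E/p$ at large $p$ we read off
\begin{equation}\label{eq:E}
E=\sum_jjI_j+\frac5{4\pi^2}I_1^3+\dots.
\end{equation}

Let $\Psi^{\mathrm{reg}}$ be the Taylor part of $\Psi$ at $s=j^2$. It is obtained by dropping $I_j\ln|s-j^2|$ and the negative powers of $s-j^2$, which make up the logarithmic potential of the $j$th band. Let this band have center $j^2+c$ and length $4\sqrt h$. On it, $\Phi_0+\Psi$ is constant and maximal. Averaging with the arcsine distribution, whose logarithmic potential equals $\frac12\ln h$ there, gives
\begin{equation}\label{eq:MS}
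\max_{W_j}(\Phi_0+\Psi)=\frac{I_j}2\ln h+\int_0^\pi\frac{\rmd\psi}\pi\,(\Phi_0+\Psi^{\mathrm{reg}})(j^2+c+2\sqrt h\cos\psi).
\end{equation}
This is the Mhaskar--Saff functional, and $c$ and $h$ are determined by its stationarity \cite{ST97}. To lowest order, $h=2jI_j/\pi^2$. If only the first band is present, $c=-\varepsilon/2+\dots$ and $h=\varepsilon+(\frac18-\frac{\pi^2}4)\varepsilon^2+\dots$, with $\varepsilon=2I_1/\pi^2$.

The sum in Eq.~\eqref{eq:main} now splits into three parts. Part (a) is $\mathcal S[\Psi]=\sum_j[\Psi^{\mathrm{reg}}(j^2)-\Psi(\lambda_j)]$. Euler's product for the $\Gamma$ function gives $\mathcal S[\Psi_j]=\ln(\pi B_j/2j)$, where $B_j=\Gamma(j)\Gamma(j+1)/\Gamma(j+\frac12)^2$. Partial fractions in $p$ give
\begin{gather*}
\mathcal S[1/p]=-2\ln2,\quad\mathcal S[1/p^3]=-6\zeta(3),\quad\mathcal S[p/(s-4)]=\tfrac{37}{24}-2\ln2,\quad\mathcal S[p/x]=\tfrac74-2\ln2,\\
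\mathcal S[p/x^2]=-\tfrac{29}{16},\quad\mathcal S[p/x^3]=\tfrac{75}{32}-\tfrac32\zeta(3),\quad\mathcal S[p/x^4]=-\tfrac{797}{256}+\tfrac34\zeta(3).
\end{gather*}
Part (b) is the rest of Eq.~\eqref{eq:MS} for those wells whose masses occur in the term considered. It begins with $\frac12I_j[\ln(2jI_j/\pi^2)-1]$.

Part (c) arises from the displacement of the maxima in the other wells. For the three rows of the following table, its summands are $2/(jx^2)$, $8/[jx(s-4)]$ and $-\frac2{3j}[7/x^3+2/x^2-2/(xs)]$, taken at $s=j^2$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
\text{coefficient of}&\text{(a)}&\text{(b)}&\text{(c)}\\\hline
I_1^2/\pi^2&\frac{85}{16}&\frac{11}{16}-\frac{\pi^2}8&\frac18\\
I_1I_2/\pi^2&\frac{131}{36}&\frac89-\frac7{18}&\frac1{12}\\
I_1^3/\pi^4&\frac{9529}{384}-15\zeta(3)+\pi^2\big(5\ln2-\frac{127}{48}\big)&-\frac{47}{48}-\frac{7\pi^2}8+\frac{\pi^4}{144}&\frac{139}{48}-\frac52\zeta(3)
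\end{array}
\]
Adding these contributions to $\ell E$, we obtain
\begin{gather}
\mathcal G=\sum_j\frac{I_j}2\Big(\ln\frac{I_j}{\bar I_j}-1\Big)+c_{11}I_1^2+c_{12}I_1I_2+c_{111}I_1^3+\dots,\qquad\bar I_j=\frac{2j}{B_j^2}\,\rme^{-2j\ell},\\
c_{11}=\frac{49}{8\pi^2}-\frac18,\qquad c_{12}=\frac{38}{9\pi^2},\nonumber\\
c_{111}=\frac1{\pi^4}\Big(\frac{10265}{384}-\frac{35}2\zeta(3)\Big)+\frac1{\pi^2}\Big(\frac{5\ell}4+5\ln2-\frac{169}{48}\Big)+\frac1{144}.\nonumber
\end{gather}
The minimum lies at $I_j\simeq\bar I_j$, so the omitted terms are $O(\ell\,\rme^{-8\ell})$. To this accuracy,
\[
F=-\tfrac12(\bar I_1+\bar I_2+\bar I_3)+c_{11}\bar I_1^2+c_{12}\bar I_1\bar I_2+(c_{111}-4c_{11}^2)\bar I_1^3.
\]
Inserting $2j/B_j^2=\pi^2/8$, $81\pi^2/256$ and $16875\pi^2/32768$ for $j=1,2,3$ gives Eq.~\eqref{eq:series}.

Three coefficients can be tested against conformal field theory. The two-sphere partition function is a sum over scalar primary operators, weighted with their squared one-point amplitudes \cite{DKPW24}. The leading operator is the auxiliary field, of dimension 2. Its profile is $-1/4z^2$ \cite{BM77}, and its bulk correlator at distance $d$ is $16/(\pi^2nd^4)$. Its squared normalized amplitude is thus $\mathcal A^2=\pi^2n/16$, which is the first coefficient of $-nF$.

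At order $\rme^{-4\ell}$, its descendant contributes $2\mathcal A^2$ and its square also enters. The connected half-space correlator is proportional to $\xi^{-2}-(1+\xi)^{-2}$, with $\xi$ the cross ratio \cite{MO95}. At order $1/n$, the four-point function is that of the mass operator of $n$ free Majorana fermions \cite{LRTZ}, so the squared operator-product coefficient is $2-2/n$. The logarithm of the partition function then has the coefficient
\[
2\mathcal A^2+\frac{(\mathcal A^2-1)^2}{2-2/n}-\frac{\mathcal A^4}2=n\Big(\frac{\pi^2}{16}+\frac{\pi^4}{512}\Big)+O(1),
\]
in agreement with Eq.~\eqref{eq:series}.

Third, read $I_1=2m/n$ as a quantized action. Equation~\eqref{eq:E} then assigns the dimension $nE=2m+10m^3/(\pi^2n^2)+\dots$ to the $m$th power of the auxiliary field. Derkachov and Manashov computed the cubic term from 26 diagrams of up to six loops \cite{DM97}. In three dimensions, their Eqs.~(12) and (13) give the coefficient $\frac{45\pi^2}{32}(\frac8{3\pi^2})^2=10/\pi^2$. This confirms the term $\propto\ell\,\rme^{-6\ell}$.

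Finally, we indicate how the planar film emerges as $R\to\infty$. The levels merge into a continuum of density $1/4\pi$, on which $\im Y_\pm=-1/8$. Equation~\eqref{eq:chi} then gives $D=8\kappa\sinh\eta\sin\alpha$ and $8y=-\cot\alpha-\rmi\coth\eta$. Write $8y_\sigma=u-\rmi(1+2\varrho)$. In the contour argument, the maximum over a well is replaced by that of $\ln(2\sinh\eta\sin\alpha)+u\alpha-(1+2\varrho)\eta$ over $\eta$ and $\alpha$. Up to a constant, the sum over wells becomes
\begin{equation}
\frac1{8\pi}\int\rmd s\,\Big[\varrho\ln\varrho-(1+\varrho)\ln(1+\varrho)+u\Big(\frac\pi2+\arctan u\Big)-\frac12\ln(1+u^2)\Big].
\end{equation}
This passage is formal, since we have not carried the cutoff estimates over to a continuous spectrum. For $\varrho=\kappa=0$ and $t>0$ one has $u=-\frac2\pi\artanh(t/\sqrt{s+t^2})$. The term $u^2/2$ then reproduces the known singularity $-t^2\ln t/4\pi^3$ of the free energy per surface \cite{DR14}. We have not obtained a closed form for the planar Casimir amplitude.

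In summary, we have solved the selfconsistency problem of the $O(\infty)$ film with free surfaces for spherical and toroidal cross sections, at any temperature and coupling. The free energy is the minimum \eqref{eq:main} of an explicit functional, in which neither the potential nor its eigensystem appears, and this representation survives the removal of the cutoff. At criticality it gives the sphere--sphere and sphere--plate interactions of an interacting three-dimensional model at all distances. It thus provides an exact reference for the Derjaguin and small-sphere approximations and, on the torus, for the aspect-ratio corrections met in simulations.

\end{document}
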